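\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\var}{var}

\title{Greedy tree packings in graphs without large bipartite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Kim and Liu proved that a dense almost regular graph without large bipartite holes can be approximately decomposed into any collection of almost spanning bounded degree trees. Their argument combines the regularity lemma with the blow-up lemma for approximate decompositions. We give a short proof whose only external ingredient is Chernoff's inequality. The trees are embedded greedily, one after another, so that the degrees in the graph of unused edges keep a small variance. The proof gives explicit constants and allows the maximum degree of the trees to grow with the order of the host graph.
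\end{abstract}

\maketitle

\section{Introduction}

Many questions in extremal graph theory ask which large subgraphs are forced by a degree condition. For instance, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} showed that minimum degree $(\frac12+o(1))n$ forces every bounded degree spanning tree in an $n$-vertex graph. Decomposition problems ask for many such subgraphs at once. A collection $\cT$ of graphs \emph{packs} into $G$ if its members have pairwise edge-disjoint copies in $G$. One speaks of an \emph{approximate decomposition} when $e(\cT):=\sum_{T\in\cT}e(T)$ is close to $e(G)$.

Motivated by the tree packing conjectures of Ringel and of Gy\'arf\'as and Lehel, B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT} found approximate decompositions of $K_n$ into almost spanning bounded degree trees. Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} proved a far more general result, the blow-up lemma for approximate decompositions. With its help, Joos, Kim, K\"uhn and Osthus~\cite{JKKO} settled both conjectures for bounded degree trees and large $n$, and Condon, Kim, K\"uhn and Osthus~\cite{CKKO} obtained approximate tree decompositions of almost regular graphs of degree at least $(\frac12+o(1))n$.

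Below this degree the host graph may be disconnected, so another hypothesis is needed. An \emph{$(s,t)$-bipartite hole} is a pair of disjoint vertex sets of sizes $s$ and $t$ with no edge between them. Let $\widetilde\alpha(G)$ be the largest $r$ such that $G$ has an $(s,t)$-bipartite hole whenever $s,t\ge0$ and $s+t=r$. Conditions on bipartite holes were used by McDiarmid and Yolov~\cite{MY} to find Hamilton cycles, and by Han, Hu, Ping, Wang, Wang and Yang~\cite{HHPWWY} to find a spanning tree. Our subject is the following packing theorem.

\begin{theorem}[Kim, Kim and Liu~\cite{KKL}]\label{thm:main}
Given $\Delta\in\mathbb N$ and $0<\alpha,\nu<1$, there are $\xi,\eta>0$ and $n_0\in\mathbb N$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices with $\widetilde\alpha(G)\le\eta n$, in which all but at most $\xi n$ vertices have degree $(\alpha\pm\xi)n$. Let $\cT$ be a collection of trees such that
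\begin{enumerate}[label=\rm(\roman*)]
\item every $T\in\cT$ has $|T|\le(1-\nu)n$ and $\Delta(T)\le\Delta$;
\item $e(\cT)\le(1-\nu)e(G)$.
\end{enumerate}
Then $\cT$ packs into $G$.
\end{theorem}

The proof in~\cite{KKL} uses Szemer\'edi's regularity lemma to split most of $G$ into matchings of super-regular pairs, and fills these pairs by the main theorem of~\cite{KKOT}. Ehard and Joos~\cite{EJ} have since found a shorter proof of the latter, which rests on pseudorandom hypergraph matchings~\cite{EGJ} and the classical blow-up lemma. We know of no other route to Theorem~\ref{thm:main}. Csaba~\cite{Csa} recently showed how to cover most vertices of a dense almost regular bipartite graph by disjoint super-regular pairs without the regularity lemma, with applications to vertex-disjoint packings.

We prove Theorem~\ref{thm:main} without regular pairs, blow-up lemmas or hypergraph matchings. The only random step is the choice of one vertex set. The point is that the graph of unused edges need not be kept quasirandom in any sense. It suffices to control one number, the variance of its degrees, and we embed each tree so that our bound on this variance grows by a factor of only $1+O(1/n)$. To do so, we cut the tree into small pieces and place them greedily in bipartite subgraphs of large minimum degree. An averaging argument selects these subgraphs so that the free vertices still span an almost regular graph and are not biased towards vertices of high degree.

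In our proof $\xi$ and $n_0$ do not depend on $\Delta$, and $\eta=c/\Delta^2$ for an explicit $c=c(\alpha,\nu)>0$. So the theorem holds for maximum degrees up to $\sqrt{cn/\widetilde\alpha(G)}$. The proof also works for $\alpha=1$, where the case $G=K_n$ gives the theorem of~\cite{BHPT}.

Several ingredients come from earlier work. From~\cite{KKL} we take the merging of small trees and the plan for connecting the pieces: their tops go into a reserved set, overused vertices are avoided, and the absence of holes supplies the links. Balancing small trees between the two sides of a pair goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. Taking small bites while preserving near-regularity is the principle of R\"odl's nibble~\cite{Rod}, and our rule for choosing a bite is a form of greedy vector balancing, as in Blackwell's approachability argument~\cite{Bla}.

\section{Preliminaries}

We write $a=b\pm c$ for $|a-b|\le c$. The number of neighbours of $v$ in a set $A$ is $d_{G,A}(v)$, and $G[A,B]$ is the bipartite subgraph between disjoint sets $A$ and $B$. For a graph $L$ on a set $V$ of $N$ vertices, let $\den(L):=2e(L)/N^2$ and
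\begin{equation}\label{eq:var}
\var(L):=\frac1N\sum_{v\in V}\Big(\frac{d_L(v)}N-\den(L)\Big)^2
=\min_{c\in\mathbb R}\ \frac1N\sum_{v\in V}\Big(\frac{d_L(v)}N-c\Big)^2 .
\end{equation}
We use Chernoff's inequality in the following form~\cite{Hoe}: a sum of at most $n$ independent indicator variables differs from its mean by more than $\varepsilon n$ with probability at most $2\exp(-2\varepsilon^2n)$.

The next three facts are standard; versions of the first and third appear in~\cite{KKL}.

\begin{proposition}\label{prop:cut}
Let $m>0$ and let $T$ be a rooted tree with $\Delta(T)\le\Delta$. Then $V(T)$ can be partitioned into subtrees $S_1,\dots,S_q$, each of order at most $m+1$, with $q\le\Delta|T|/m+1$. Moreover, if $y_j$ is the vertex of $S_j$ nearest to the root, then $y_1$ is the root and the parent of every other $y_j$ lies in an earlier subtree.
\end{proposition}

\begin{proof}
While more than $m/\Delta$ vertices remain, take a deepest vertex whose subtree in the remaining tree has more than $m/\Delta$ vertices, and cut this subtree off. Its order is at most $1+\Delta\cdot m/\Delta$. What remains at the end, if anything, is one more subtree. Number the subtrees in reverse order.
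\end{proof}

\begin{proposition}\label{prop:pair}
Let $J$ be a graph with at least one edge and at most $N$ vertices, and partition $V(J)$ into at most $k$ cells. Then there are disjoint non-empty sets $A$ and $B$, each inside a cell, such that $J[A,B]$ has minimum degree at least $e(J)/(2k^2N)$.
\end{proposition}

\begin{proof}
Take a cut containing at least half of the edges and split both sides according to the cells. This gives two disjoint sets, each inside a cell, joined by at least $e(J)/(2k^2)$ edges. In the bipartite graph between them, repeatedly delete a vertex of degree less than $e(J)/(2k^2N)$. This cannot delete all the edges.
\end{proof}

\begin{proposition}\label{prop:hole}
Let $k\in\mathbb N$, $h:=\widetilde\alpha(G)$ and $A\subseteq V(G)$ with $|A|\ge kh$. Then at most $kh$ vertices outside $A$ have fewer than $k$ neighbours in $A$.
\end{proposition}

\begin{proof}
Holes with an empty side exist trivially, so $h\ge1$. There is no $(h,h)$-bipartite hole, since one would give $\widetilde\alpha(G)\ge h+1$. Take $k$ disjoint $h$-subsets of $A$. For each of them, fewer than $h$ vertices outside $A$ have no neighbour in it.
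\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We deduce the theorem from the following lemma about a single tree, whose proof is given in Section~\ref{sec:lemma}. Almost all of the tree will lie in $V$, and the set $R$ serves only to connect its pieces.

\begin{lemma}\label{lem:one}
Let $0<\rho\le1/4$ and $K:=\exp(25\rho^{-3})$. Let $0<\sigma\le1/K$ and $0<\delta\le\sigma^{17}$, and let $\Delta,N\in\mathbb N$ satisfy $2\Delta^2\le\delta^2N$. Let $H$ be a graph with a vertex partition $V\cup R$, where $|V|=N$, and let $Z$ be a set of at most $\delta N$ vertices of $H$. Suppose that
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} $\den(H[V])\ge\rho$ and $\var(H[V])\le\sigma^2$;
\item\label{A2} for every vertex $v\notin Z$ and every $A\subseteq V$ with $|A|\ge\delta N$, at least $\delta N$ neighbours of $v$ in $R\setminus Z$ have at least $\Delta$ neighbours in $A$.
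\end{enumerate}
Then every tree $T$ with $|T|\le(1-2\rho)N$ and $\Delta(T)\le\Delta$ has a copy $T'$ in $H$ such that
\[
|V(T')\cap R|\le 2\Delta/\delta
\qquad\text{and}\qquad
\var\big(H[V]-E(T')\big)\le(1+K/N)\,\sigma^2 .
\]
\end{lemma}

To prove Theorem~\ref{thm:main}, we may assume that $\Delta\ge2$ and $\nu\le1/3$. Put
\[
\rho:=\frac{\alpha\nu}{10},\qquad K:=\exp(25\rho^{-3}),\qquad \xi:=\exp(-2K),\qquad
\delta:=\xi^{17},\qquad \eta:=\frac{\delta^3}{20\Delta^2},
\]
and let $n$ be large in terms of $\alpha$ and $\nu$.

\medskip
\noindent{\bf Step 1. Preparing the graph and the trees.}
Let $H_0$ be obtained from $G$ by deleting the vertices whose degree is not $(\alpha\pm\xi)n$. All degrees in $H_0$ are $(\alpha\pm2\xi)n$. Put each vertex of $H_0$ independently into $V$ with probability $p:=1-\nu/5$, and into $R$ otherwise. By Chernoff's inequality and a union bound, some outcome satisfies, for all $v\in V(H_0)$,
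\begin{equation}\label{eq:split}
N:=|V|=(1\pm2\xi)pn,\qquad d_{G,V}(v)=(\alpha\pm3\xi)pn,\qquad d_{G,R}(v)\ge\rho n .
\end{equation}
Then $N\ge(1-\nu/4)n$ and $d_{G,V}(v)=(\alpha\pm6\xi)N$, so $\var(H_0[V])\le(6\xi)^2$ by~\eqref{eq:var}. Since $2e(G)\le(\alpha+2\xi)n^2$, we also have
\begin{equation}\label{eq:room}
2e(H_0[V])-2e(\cT)\ge(\alpha-6\xi)(1-\nu/2)n^2-(1-\nu)(\alpha+2\xi)n^2\ge\rho N^2 .
\end{equation}

We may ignore trees without edges. While two trees in $\cT$ have fewer than $N/4$ edges each, merge them by identifying a leaf of one with a leaf of the other. This preserves (i) and (ii), and a packing of the new collection gives a packing of the old one. As $e(\cT)\le N^2/2$ by~\eqref{eq:room}, we end with trees $T_1,\dots,T_t$, where $t\le2N+1\le3N$. Each has at most $(1-\nu)n\le(1-2\rho)N$ vertices.

\medskip
\noindent{\bf Step 2. Embedding the trees one by one.}
Let $h:=\widetilde\alpha(G)\ge1$ and $k:=\lceil12\Delta^2/\delta^2\rceil+\Delta$. Then
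\begin{equation}\label{eq:k}
k\le kh\le 13\Delta^2\delta^{-2}\eta n\le\delta N,
\end{equation}
and in particular $2\Delta^2\le\delta^2N$. For $0\le i\le t$ let $\sigma_i:=6\xi(1+K/N)^{i/2}$. Since $t\le 3N$, we have $\xi\le\sigma_i\le6\exp(-K/2)\le1/K$. So the numerical assumptions of Lemma~\ref{lem:one} hold with $\sigma=\sigma_i$.

We show by induction on $i$ that $T_1,\dots,T_i$ pack into $H_0$ so that each tree has at most $2\Delta/\delta$ vertices in $R$ and the graph $H_i$ of unused edges has $\var(H_i[V])\le\sigma_i^2$. This is true for $i=0$. If it is true for some $i<t$, then Lemma~\ref{lem:one}, applied to $H_i$ and $T_{i+1}$, gives it for $i+1$. We only have to check \ref{A1} and \ref{A2}, and \ref{A1} follows from~\eqref{eq:room} and the induction hypothesis.

For \ref{A2}, call a used edge a \emph{link} if it meets $R$. There are at most $3N\cdot2\Delta^2/\delta$ links. Hence the set $Z$ of vertices lying in more than $k-\Delta$ links has size at most $\delta N$. Let $v\in V(H_i)\setminus Z$ and let $A\subseteq V$ with $|A|\ge\delta N$. By~\eqref{eq:split}, at least $\rho n-k$ vertices of $R$ are adjacent to $v$ in $H_i$. Discard those in $Z$ and those with fewer than $k$ neighbours in $A$ in the graph $G$. By Proposition~\ref{prop:hole} and~\eqref{eq:k}, at least $\rho n-3\delta N\ge\delta N$ vertices remain. Each of them lies in at most $k-\Delta$ links, so it still has at least $\Delta$ neighbours in $A$ in the graph $H_i$. This proves \ref{A2}, and with it Theorem~\ref{thm:main}. \qed

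\section{Proof of Lemma~\ref{lem:one}}\label{sec:lemma}

Write $L:=H[V]$, $d:=\den(L)$ and $w(v):=d_L(v)/N-d$. Thus
\[
|w(v)|\le1,\qquad \sum_{v\in V}w(v)=0,\qquad \sum_{v\in V}w(v)^2\le\sigma^2N .
\]
We will cut $T$ into pieces of order at most $m+1$ and embed them in rounds, each of which uses up $2s$ vertices of $V$. The parameters are
\[
m:=\delta N,\qquad s:=\lceil\sigma^{14}N\rceil,\qquad \theta:=s/N,\qquad C:=25\rho^{-3}.
\]
Note that $\sigma\le\exp(-C)\le\exp(-1600)$ and $m\ge1$, so $\theta\le2\sigma^{14}$ and $5m\le\sigma^2s$.

\medskip
\noindent{\bf Step 1. Choosing where to embed.}
Give $\mathbb R^V\times\mathbb R$ the inner product whose norm is $\|(g,x)\|^2:=\frac1N\sum_{v\in V}g(v)^2+x^2$. Let $\chi_u\in\mathbb R^V$ be the indicator function of the neighbourhood of $u$ in $L$, and let $\mathbf 1$ be the all-ones function. For $u\in V$ and $U\subseteq V$, define
\[
a_u:=\big(\chi_u-d\mathbf 1,\ w(u)/\sigma\big)
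\qquad\text{and}\qquad
z(U):=\frac1N\sum_{u\in U}a_u .
\]
In other words,
\begin{equation}\label{eq:z}
z(U)=\Big(g_U,\ \frac1{\sigma N}\sum_{u\in U}w(u)\Big),
\qquad\text{where}\quad g_U(v):=\frac{d_{L,U}(v)-d|U|}{N}.
\end{equation}
We will keep $\|z(U)\|=O(\sigma)$ for the set $U$ of vertices not yet used up. The first component then ensures that $L[U]$ is almost regular, and the second will control the variance in Step~3. Observe that $z(V)=(w,0)$ and
\begin{equation}\label{eq:a}
\|z(V)\|\le\sigma,\qquad \|a_u\|\le2/\sigma,\qquad \sum_{u\in V}\|a_u\|^2\le2N .
\end{equation}

\begin{claim}\label{claim}
Let $\sigma^2\le\tau\le K\sigma^2$, and let $U\subseteq V$ satisfy $|U|\ge\rho N$ and $\|z(U)\|^2\le\tau$. Then there are disjoint non-empty sets $A,B\subseteq U$ such that
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} $L[A,B]$ has minimum degree at least $2s$;
\item\label{B2} $w$ varies by at most $\sigma^2$ on $A$, and likewise on $B$;
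\item\label{B3} $\|z(U\setminus X)\|^2\le(1+C\theta)\tau$ whenever $X$ consists of $s$ vertices of $A$ and $s$ vertices of $B$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $z:=z(U)$, $g:=g_U$, $E:=E(L[U])$ and $f(u):=\langle z,a_u\rangle$. We have $\|z\|\le\sqrt\tau\le K^{-1/2}\le\rho^3/12$. By~\eqref{eq:z} and the Cauchy--Schwarz inequality,
\[
2|E|=\sum_{u\in U}\big(d|U|+Ng(u)\big)\ge\big(\rho^3-\|z\|\big)N^2\ge\rho^3N^2/2 .
\]
Next, $\sum_{u\in U}f(u)=N\|z\|^2\ge0$. Also $\sum_{u\in U} g(u)^2\le\tau N$, and $\sum_{u\in U} f(u)^2\le2\tau N$ by~\eqref{eq:a}. Using Cauchy--Schwarz again,
\[
\sum_{uv\in E}\big(f(u)+f(v)\big)=\sum_{u\in U}\big(d|U|+Ng(u)\big)f(u)
\ge N\sum_{u\in U}g(u)f(u)\ge-2\tau N^2 .
\]
With $\lambda:=12\tau/\rho^3$, these two estimates give
\[
\sum_{uv\in E}\big(f(u)+f(v)+\lambda\big)\ge\tau N^2\ge\sigma^2N^2 .
\]
Every term is at most $1/\sigma$, because $|f(u)|\le2\|z\|/\sigma\le1/(4\sigma)$ and $\lambda\le1$. Hence the edges with $f(u)+f(v)\ge-\lambda$ form a graph $J$ on $U$ with $e(J)\ge\sigma^3N^2$.

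The values of $f$ lie in an interval of length $1/(2\sigma)$, and those of $w$ in an interval of length $1$. So we can partition $U$ into at most $\sigma^{-5}$ cells, on each of which $f$ and $w$ vary by at most $\sigma^2$. Proposition~\ref{prop:pair} gives sets $A$ and $B$, each inside a cell, such that $J[A,B]$ has minimum degree at least $\sigma^{13}N/2\ge2s$. Thus \ref{B1} and \ref{B2} hold.

Since $J[A,B]$ has an edge, $f(u)+f(v)\ge-\lambda-2\sigma^2$ for \emph{all} $u\in A$ and $v\in B$. If $X$ is as in \ref{B3}, then $\|z(X)\|^2\le(4\theta/\sigma)^2\le\theta\sigma^2$ by~\eqref{eq:a}, and therefore
\[
\|z(U\setminus X)\|^2=\|z\|^2-\frac2N\sum_{u\in X}f(u)+\|z(X)\|^2
\le\tau+2\theta(\lambda+2\sigma^2)+\theta\sigma^2\le(1+C\theta)\tau . \qedhere
\]
\end{proof}

\noindent{\bf Step 2. Embedding the tree.}
Root $T$ anywhere, and take the pieces $S_1,\dots,S_q$ and the vertices $y_1,\dots,y_q$ given by Proposition~\ref{prop:cut}. Then
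\begin{equation}\label{eq:q}
q\le2\Delta/\delta\qquad\text{and}\qquad\Delta q\le m .
\end{equation}
We embed the pieces in order, with $y_j$ in $R\setminus Z$ and $S_j-y_j$ in $V\setminus Z$. In particular, at most $2\Delta/\delta$ vertices of $R$ will be used.

After $i$ rounds, unless we have finished, at least $(2s-4m)i$ vertices will be embedded, and we will have a set $U_i\subseteq V$ of unoccupied vertices such that
\begin{equation}\label{eq:inv}
|U_i|=N-2si\qquad\text{and}\qquad\|z(U_i)\|^2\le\tau_i:=(1+C\theta)^i\sigma^2 .
\end{equation}
By~\eqref{eq:a} we can start with $U_0:=V$. Suppose that we have reached $U_i$. Since $2m\le\rho s$, we have $2si\le|T|/(1-\rho)\le(1-\rho)N$. Consequently,
\begin{equation}\label{eq:tau}
|U_i|\ge\rho N\qquad\text{and}\qquad\tau_i\le\exp(C\theta i)\sigma^2\le K^{1/2}\sigma^2 .
\end{equation}
So Claim~\ref{claim}, with $\tau=\tau_i$, provides sets $A,B\subseteq U_i$ for the next round. The \emph{load} of $A$ or $B$ is its number of occupied vertices. A vertex is \emph{free} if it is neither occupied nor in $Z$.

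While pieces remain and both loads are at most $s-m$, we embed the next piece $S_j$ as follows. Split $V(S_j)\setminus\{y_j\}$ into two classes by the parity of the distance from $y_j$. Assign the larger class to the set with the smaller load, and the other class to the other set, breaking ties arbitrarily. With this rule the loads never exceed $s$, and after each piece they differ by at most $m$. By \ref{B1}, every vertex of $L[A,B]$ therefore always has at least $2s-s-|Z|\ge m$ free neighbours in $L[A,B]$.

By symmetry, assume that the class at odd distance from $y_j$ is assigned to $A$. Let $v$ be the image of the parent of $y_j$, or any vertex outside $Z$ if $j=1$. The set $A$ has at least $m$ free vertices. By \ref{A2}, at least $m$ neighbours of $v$ in $R\setminus Z$ have at least $\Delta$ free neighbours in $A$. Fewer than $q\le m$ vertices of $R$ are occupied, so one of these neighbours of $v$ is free. Map $y_j$ to it, and map the children of $y_j$ in $S_j$ to distinct free neighbours of it in $A$. Then embed the rest of $S_j$ one vertex at a time, each at a free neighbour in $L[A,B]$ of the image of its parent.

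If the pieces run out, this round is the last. Otherwise the round ends when some load exceeds $s-m$, and then both loads lie between $s-2m$ and $s$. In that case, extend the sets of occupied vertices in $A$ and $B$ to sets $X_A\subseteq A$ and $X_B\subseteq B$ of size exactly $s$. Call these two sets \emph{blocks}, and put $U_{i+1}:=U_i\setminus(X_A\cup X_B)$. The round has embedded at least $2s-4m$ vertices, and \ref{B3} gives~\eqref{eq:inv} for $i+1$. So the process continues until it produces a copy $T'$ of $T$.

\medskip
\noindent{\bf Step 3. Bounding the variance.}
Let $F:=T'[V]$. This forest is the union of the images of the $S_j-y_j$, so it has at most $\Delta q\le m$ components. Set $d_F(v):=0$ for $v\in V\setminus V(F)$. Let $U$ be the set $U_i$ from which the last round started, so that the blocks partition $V\setminus U$.

Consider a block $Y$. Its round occupied between $2s-4m$ and $2s$ vertices of $V$, and so it created between $2s-5m$ and $2s$ edges of $F$. Each of these has exactly one end in $Y$, and no other edge of $F$ meets $Y$. If $\bar w\in[-1,1]$ is the mean of $w$ on $Y$, then \ref{B2} gives
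\[
\sum_{v\in Y}w(v)d_F(v)\ge(\bar w-\sigma^2)\sum_{v\in Y}d_F(v)
\ge2s\bar w-5m-2s\sigma^2\ge2\sum_{v\in Y}w(v)-3\sigma^2|Y| .
\]
The last round created at most $2s$ edges of $F$, so $\sum_{v\in U}w(v)d_F(v)\ge-4s\ge-\sigma^2N$. Moreover, \eqref{eq:z}, \eqref{eq:inv} and~\eqref{eq:tau} show that
\[
\sum_{v\in V\setminus U}w(v)=-\sum_{v\in U}w(v)\ge-\sigma N\|z(U)\|\ge-K^{1/4}\sigma^2N .
\]
Adding the contributions of the blocks and of $U$, we obtain $\sum_{v\in V}w(v)d_F(v)\ge-(2K^{1/4}+4)\sigma^2N$. Finally, by~\eqref{eq:var} and the bound $\Delta^2\le\sigma^2N$,
\[
\var\big(L-E(F)\big)\le\frac1N\sum_{v\in V}\Big(w(v)-\frac{d_F(v)}N\Big)^2
\le\sigma^2+\frac{(4K^{1/4}+8)\sigma^2}{N}+\frac{\Delta^2}{N^2}
\le\Big(1+\frac KN\Big)\sigma^2 .
\]
This proves Lemma~\ref{lem:one}. \qed

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{On a conjecture of Loebl}, in: Graph Theory, Combinatorics, and Algorithms (Kalamazoo, 1992), Wiley, 1995, 1135--1146.

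\bibitem{Bla} D.~Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{BHPT} J.~B\"ottcher, J.~Hladk\'y, D.~Piguet and A.~Taraz, \emph{An approximate version of the tree packing conjecture}, Israel J. Math. \textbf{211} (2016), 391--446.

\bibitem{CKKO} P.~Condon, J.~Kim, D.~K\"uhn and D.~Osthus, \emph{A bandwidth theorem for approximate decompositions}, Proc. London Math. Soc. \textbf{118} (2019), 1393--1449.

\bibitem{Csa} B.~Csaba, \emph{Decomposition of degree-regular graphs into quasi-random pairs without the Regularity lemma}, arXiv:2605.24940.

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, \emph{Pseudorandom hypergraph matchings}, arXiv:1907.09946.

\bibitem{EJ} S.~Ehard and F.~Joos, \emph{A short proof of the blow-up lemma for approximate decompositions}, arXiv:2001.03506.

\bibitem{HHPWWY} J.~Han, J.~Hu, L.~Ping, G.~Wang, Y.~Wang and D.~Yang, \emph{Spanning trees in graphs without large bipartite holes}, arXiv:2302.03966.

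\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{JKKO} F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, \emph{Optimal packings of bounded degree trees}, J. Eur. Math. Soc. \textbf{21} (2019), 3573--3647.

\bibitem{KKL} J.~Kim, Y.~Kim and H.~Liu, \emph{Tree decompositions of graphs without large bipartite holes}, arXiv:1807.08423.

\bibitem{KKOT} J.~Kim, D.~K\"uhn, D.~Osthus and M.~Tyomkyn, \emph{A blow-up lemma for approximate decompositions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4655--4742.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Proof of a packing conjecture of Bollob\'as}, Combin. Probab. Comput. \textbf{4} (1995), 241--255.

\bibitem{MY} C.~McDiarmid and N.~Yolov, \emph{Hamilton cycles, minimum degree, and bipartite holes}, J. Graph Theory \textbf{86} (2017), 277--285.

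\bibitem{Rod} V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin. \textbf{6} (1985), 69--78.

\end{thebibliography}

\end{document}
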